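\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CT}{\mathcal{C_T}}
\newcommand{\wt}{\widetilde}
\newcommand{\tl}{\tilde}
\newcommand{\hop}{\text{\textsl{HOP}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{\sffamily\bfseries\Large Positivity and the Berezin Transform\\ on the Toeplitz Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. We give short proofs of the two main theorems of Axler and Zheng on the Berezin transform on the Toeplitz algebra of the Bergman space. Their description of the commutator ideal follows from the inequality $T_u \le 3T_{\tl{u}}$ for $u \ge 0$, as does the McDonald--Sundberg theorem. Their description of the symbols that are asymptotically fixed by the Berezin transform follows from a maximum principle.
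\end{quote}

\section{Introduction}

Write $D$ for the open unit disk and $dA$ for area measure on $D$ divided by~$\pi$. The analytic functions in $L^2(D,dA)$ form the \emph{Bergman space} $L^2_a$, whose normalized reproducing kernels are
\[
k_z(w) = \frac{1-|z|^2}{(1-\bar{z}w)^2}.
\]
The \emph{Berezin transform} of a bounded operator $S$ on $L^2_a$ is the function $\tl{S}(z) = \ip{Sk_z,k_z}$.

Compressing multiplication by $u \in L^\infty(D,dA)$ to $L^2_a$ gives the \emph{Toeplitz operator} $T_u$. We abbreviate $\wt{T_u}$ to $\tl{u}$. The involution $\phi_z(w) = (z-w)/(1-\bar{z}w)$ of $D$ has derivative $-k_z$, so
\begin{equation}\label{berezin}
\tl{u}(z) = \int_D u\,|k_z|^2\,dA = \int_D u\circ\phi_z\,dA.
\end{equation}

Let $H^\infty$ be the algebra of bounded analytic functions on $D$. These functions generate a $C^*$-algebra $\U \subset L^\infty(D,dA)$, and their Toeplitz operators generate a $C^*$-algebra $\T$, called the \emph{Toeplitz algebra}. The products $\bar{g}f$ with $f,g \in H^\infty$ span a dense subspace of $\U$, and $T_{\bar{g}f} = T_g^*T_f$. Hence $T_u \in \T$ for every $u \in \U$. The \emph{commutator ideal} $\CT$ is the closed two-sided ideal of $\T$ generated by the operators $RS-SR$ with $R,S \in \T$.

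Axler and Zheng \cite{AxZ} single out two main results, one about $\T$ (their Theorem~2.16) and one about $\U$ (their Theorem~3.10). Our purpose is to give simpler proofs of both, in full.

In Section~2 we prove the first (Theorem~\ref{ideal}): an operator in $\T$ belongs to $\CT$ exactly when its Berezin transform vanishes on the one-point parts of~$H^\infty$. The proof in \cite{AxZ} depends on McDonald and Sundberg's description of $\T/\CT$. Ours applies a character of $\T$ to an elementary operator inequality, and the McDonald--Sundberg theorem becomes a consequence (Corollary~\ref{quotient}).

In Section~3 we prove the second (Theorem~\ref{hop}), which characterizes in several ways the functions $u \in \U$ for which $\tl{u}-u$ tends to $0$ at $\partial D$. The proof in \cite{AxZ} uses the theorem of Engli\v{s} and of Ahern, Flores, and Rudin on fixed points of the Berezin transform, along with a compactness criterion of McDonald and Sundberg. We need neither.

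The statements of both theorems presuppose the corona theorem and the existence of the Hoffman maps. So that no part of the work is left inside Hoffman's theory, in Section~4 we prove directly that these maps exist (Proposition~\ref{hoffman}). The corona theorem serves only to identify the maximal ideal space of $\U$ with that of~$H^\infty$. Everything else that we use without proof is textbook material, such as Fatou's theorem and the Gelfand--Naimark theorem.

\section{The Berezin Transform and the Commutator Ideal of $\T$}

In this section we find all the \emph{characters} (nonzero multiplicative linear functionals) of~$\T$. We begin with the setting of \cite{AxZ}.

Let $\M$ be the maximal ideal space of $H^\infty$, with $D$ embedded as the point evaluations. By Carleson's corona theorem (see \cite{Gar}, Chapter~VIII), $D$ is dense in the compact space~$\M$. The Stone--Weierstrass theorem therefore identifies $\U$ with $C(\M)$. In limits as $z \to m$, where $m \in \M$, the variable $z$ always ranges over~$D$. The \emph{Hoffman map} $\phi_m \colon D \to \M$ is given by
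\[
\phi_m(w) = \lim_{z\to m}\phi_z(w);
\]
see \cite{Hof} or Section~4 for the existence of the limit. As in \cite{AxZ}, we call $m$ a \emph{one-point part} if $\phi_m$ is identically equal to $m$, and we write $\M_1$ for the set of such points.

The first two results below are condensed from \cite{AxZ}. They give a meaning to the values of a Berezin transform on~$\M$.

\begin{lemma}\label{converge}
Let $u \in \U$ and $m \in \M$. Then $u\circ\phi_m \in \U$, and $u\circ\phi_z \to u\circ\phi_m$ uniformly on compact subsets of $D$ as $z \to m$.
\end{lemma}

\begin{proof}
The functions $u$ with these two properties form a closed self-adjoint subalgebra of~$\U$. This subalgebra contains $H^\infty$, because a uniformly bounded net of analytic functions that converges pointwise does so uniformly on compact sets.
\end{proof}

The functions $u\circ\phi_z$ are uniformly bounded, so they also converge in $L^2(\mu)$ for every finite measure $\mu$ on~$D$.

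The formula $U_zh = (h\circ\phi_z)\phi_z'$ defines a self-adjoint unitary operator on $L^2_a$ with $U_z1 = -k_z$. A change of variables in $\ip{uU_zh,U_zh}$ shows that $U_zT_uU_z = T_{u\circ\phi_z}$. We use this to produce a character from each one-point part.

\begin{proposition}\label{extend}
The Berezin transform of each $S \in \T$ belongs to $\U$. If $m \in \M_1$, then $S \mapsto \tl{S}(m)$ is a character of $\T$ that sends $T_u$ to $u(m)$ for each $u \in \U$.
\end{proposition}

\begin{proof}
Fix $m \in \M$, and consider the operators $S$ such that $U_zSU_z$ has a strong limit $S_m$ as $z \to m$. Because $\|U_zSU_z\| = \|S\|$ and multiplication is strongly continuous on bounded sets, these operators form a norm-closed algebra on which $S \mapsto S_m$ is a contractive homomorphism. By the remark after Lemma~\ref{converge}, applied to $d\mu = |h|^2dA$ with $h \in L^2_a$, this algebra contains $T_u$ for each $u \in \U$, and $(T_u)_m = T_{u\circ\phi_m}$. Hence it contains~$\T$. For $S \in \T$ we thus have
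\[
\tl{S}(z) = \ip{U_zSU_z1,1} \to \ip{S_m1,1} \quad\text{as } z \to m.
\]
Having a limit at every point of $\M$, the function $\tl{S}$ extends continuously to~$\M$.

If $m \in \M_1$, then $(T_u)_m = u(m)I$. Hence $S_m$ is a scalar operator for every $S \in \T$. The scalar is $\tl{S}(m)$, which is therefore multiplicative in~$S$.
\end{proof}

For $u \in \U$ and $m \in \M$, we can now let $z \to m$ in \eqref{berezin} to get
\begin{equation}\label{average}
\tl{u}(m) = \int_D u\circ\phi_m\,dA.
\end{equation}

The next lemma is the only estimate we need. Inequalities of this kind, proved by combining Fubini's theorem with subharmonicity, are standard in the study of Carleson measures for Bergman spaces; see \cite{Lue} and \cite{Zhu}, Chapter~7.

\begin{lemma}\label{dominate}
If $u \in L^\infty(D,dA)$ and $u \ge 0$, then $T_u \le 3T_{\tl{u}}$.
\end{lemma}

\begin{proof}
Let $h \in L^2_a$ and $w \in D$. Because $|k_z(w)| = (1-|\phi_w(z)|^2)/(1-|w|^2)$, the substitution $z = \phi_w(\zeta)$ gives
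\begin{align*}
\int_D |k_z(w)|^2|h(z)|^2\,dA(z)
&= \frac{1}{(1-|w|^2)^2}\int_D (1-|\zeta|^2)^2\,|(U_wh)(\zeta)|^2\,dA(\zeta)\\
&\ge \frac{|(U_wh)(0)|^2}{3(1-|w|^2)^2} = \frac{|h(w)|^2}{3},
\end{align*}
where the inequality holds because $|U_wh|^2$ is subharmonic and the radial weight $(1-|\zeta|^2)^2$ has integral~$1/3$. Multiply by $u(w)$ and integrate in~$w$. By \eqref{berezin}, the result is $\int_D \tl{u}|h|^2\,dA \ge \frac13\int_D u|h|^2\,dA$.
\end{proof}

McDonald and Sundberg (\cite{McS}, Theorem~6) proved that $\T/\CT$ is isomorphic to $C(\M_1)$. Sundberg \cite{Sun} gave another proof, and Su\'arez \cite{Sua} treated a wide class of symbol algebras. From this earlier work (see also \cite{Smi}) we take the idea of regarding a character of $\T$ as a point of~$\M$. The difficulty is to show that this point lies in~$\M_1$. The classical route combines two substantial theorems: every point outside $\M_1$ is in the closure of an interpolating sequence \cite{Hof}, and multiplication by an interpolating Blaschke product is bounded below on $L^2_a$ \cite{McS}. In the proof below, Lemma~\ref{dominate} and the identity theorem replace both.

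\begin{theorem}[\cite{AxZ}, Theorem 2.16]\label{ideal}
An operator $S \in \T$ belongs to $\CT$ if and only if $\tl{S}$ vanishes on~$\M_1$.
\end{theorem}

\begin{proof}
The $C^*$-algebra $\T/\CT$ is commutative, so by the Gelfand--Naimark theorem $\CT$ is the intersection of the kernels of the characters of~$\T$. Thus it suffices to show that $\T$ has no characters besides those in Proposition~\ref{extend}.

Let $\chi$ be a character of $\T$. Like every character of a $C^*$-algebra, $\chi$ is continuous and preserves adjoints and order. For $f,g \in H^\infty$ we have $T_{fg} = T_fT_g$ and $\chi(T_{\bar{g}f}) = \overline{\chi(T_g)}\chi(T_f)$. Hence $u \mapsto \chi(T_u)$ is multiplicative on the products $\bar{g}f$, and so on $\U = C(\M)$. Thus there exists $m \in \M$ such that $\chi(T_u) = u(m)$ for all $u \in \U$.

If $u \in \U$ and $u \ge 0$, then applying $\chi$ to Lemma~\ref{dominate} and using \eqref{average} gives
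\[
u(m) \le 3\tl{u}(m) = 3\int_D u\circ\phi_m\,dA.
\]
Given $f \in H^\infty$, take $u = e^{-n|f-f(m)|}$ and let $n \to \infty$. We obtain
\[
1 \le 3A\bigl(\{w \in D : f(\phi_m(w)) = f(m)\}\bigr).
\]
The analytic function $f\circ\phi_m$ thus equals $f(m)$ on a set of positive area, and hence everywhere. Because $f$ was arbitrary, $m \in \M_1$. The characters $\chi$ and $S \mapsto \tl{S}(m)$ agree on the operators $T_u$ with $u \in \U$, which generate $\T$, so they are equal.
\end{proof}

The McDonald--Sundberg theorem now follows.

\begin{corollary}\label{quotient}
The map $S+\CT \mapsto \tl{S}|_{\M_1}$ is a $C^*$-isomorphism of $\T/\CT$ onto $C(\M_1)$. It sends $T_u+\CT$ to $u|_{\M_1}$ for each $u \in \U$.
\end{corollary}

\begin{proof}
By Proposition~\ref{extend} and Theorem~\ref{ideal}, the map is an injective $*$-homomorphism with the stated values. The set $\M_1$ is compact, being the image of the character space of $\T$ under the continuous map $\chi \mapsto m$ above. Tietze's extension theorem then gives surjectivity.
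\end{proof}

\section{The Berezin Transform and Harmonicity in $\U$}

In this section we determine when $\tl{u}-u$ tends to $0$ at $\partial D$. Write $(Lv)(z) = (1-|z|^2)^2(\Delta v)(z)$ for the invariant Laplacian. If $\psi$ is an analytic automorphism of $D$, then
\begin{equation}\label{invariance}
\wt{v\circ\psi} = \tl{v}\circ\psi \qquad\text{and}\qquad L(v\circ\psi) = (Lv)\circ\psi
\end{equation}
for bounded $v$ and for smooth $v$, respectively. The first identity follows from \eqref{berezin}, because $\psi\circ\phi_z$ is a rotation followed by $\phi_{\psi(z)}$. The second follows from the chain rule.

We will use two familiar facts, derived here from a power series as in~\cite{AxZ}.

\begin{lemma}\label{series}
Let $v$ be bounded and continuous on $D$. Then
\[
(L\tl{v})(z) = 8\int_D (v\circ\phi_z)(w)(2|w|^2-1)\,dA(w)
\]
for every $z \in D$. Moreover, $\tl{v} = 0$ only if $v = 0$.
\end{lemma}

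\begin{proof}
Expanding the kernel in \eqref{berezin} gives
\[
\tl{v}(z) = (1-|z|^2)^2\sum_{j,n=0}^\infty (j+1)(n+1)\,\bar{z}^jz^n\int_D v(w)w^j\bar{w}^n\,dA(w).
\]
The coefficient of $z\bar{z}$ in $\tl{v}$ is $\int_D v(w)(4|w|^2-2)\,dA(w)$, and $(L\tl{v})(0)$ is four times this coefficient. That proves the formula at $0$, and \eqref{invariance} gives it at every~$z$. If $\tl{v} = 0$, then all the integrals in the series vanish. Polynomials in $w$ and $\bar{w}$ are dense in $L^2(D,dA)$, so $v = 0$.
\end{proof}

Engli\v{s} \cite{Eng} and Ahern, Flores, and Rudin \cite{AFR} proved that every bounded fixed point of the Berezin transform is harmonic. By Lemma~\ref{converge}, we will meet only fixed points that lie in~$\U$. These have radial limits, which makes the problem elementary. The device of averaging over rotations before using a maximum principle comes from Axler and \v{C}u\v{c}kovi\'c~\cite{AxC}.

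\begin{lemma}\label{fixed}
For $v \in \U$, the following are equivalent: $v$ is harmonic; $\tl{v} = v$; $\tl{v}$ is harmonic.
\end{lemma}

\begin{proof}
By \eqref{berezin} and the mean value property, the Berezin transform fixes bounded harmonic functions. Thus the first condition implies the third. The third implies that $\tl{v}-v$ has Berezin transform $0$, which by Lemma~\ref{series} gives the second.

Now suppose $\tl{v} = v$. By Fatou's theorem, the functions in $H^\infty$, and hence those in $\U$, have radial limits almost everywhere. Subtract from $v$ the Poisson integral of its radial limits. The difference $g$ is bounded and continuous, satisfies $\tl{g} = g$, and has radial limit $0$ almost everywhere. Put
\[
G(z) = \frac{1}{2\pi}\int_0^{2\pi}|g(e^{it}z)|\,dt.
\]
This continuous radial function tends to $0$ at $\partial D$, by dominated convergence, so it attains its maximum at some $a \in D$. Averaging the inequality $|g| = |\tl{g}| \le \wt{|g|}$ over rotations and using \eqref{invariance}, we get
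\[
G(a) \le \tl{G}(a) = \int_D G\,|k_a|^2\,dA.
\]
The weight $|k_a|^2$ is positive everywhere and has integral $1$, so $G$ is constant. Hence $G = 0$. Thus $g = 0$, and $v$ is harmonic.
\end{proof}

Following \cite{AxZ}, let $\hop$ (``harmonic on parts'') consist of those $u \in \U$ for which all the functions $u\circ\phi_m$ with $m \in \M\setminus D$ are harmonic. The next theorem is essentially Lemma~\ref{fixed} applied to these functions.

\begin{theorem}[\cite{AxZ}, Theorem 3.10]\label{hop}
For $u \in \U$, conditions {\rm(a)} through {\rm(g)} are equivalent:
\begin{enumerate}
\item[\rm(a)] $\tl{u}(z)-u(z) \to 0$ as $z \to \partial D$;
\item[\rm(b)] $\tl{u} = u$ on $\M\setminus D$;
\item[\rm(c)] $u \in \hop$;
\item[\rm(d)] $\tl{u} \in \hop$;
\item[\rm(e)] $T_{\tl{u}}-T_u$ is compact;
\item[\rm(f)] $\int_D (u\circ\phi_z)(w)(2|w|^2-1)\,dA(w) \to 0$ as $z \to \partial D$;
\item[\rm(g)] $(1-|z|^2)^2(\Delta\tl{u})(z) \to 0$ as $z \to \partial D$.
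\end{enumerate}
When $u$ is a finite sum of finite products of bounded harmonic functions, they are also equivalent to
\begin{enumerate}
\item[\rm(h)] $(1-|z|^2)^2(\Delta u)(z) \to 0$ as $z \to \partial D$.
\end{enumerate}
\end{theorem}

\begin{proof}
A point $m \in \M$ lies outside $D$ exactly when $|z| \to 1$ as $z \to m$. Because $\tl{u}-u$ is continuous on the compact space $\M$, conditions (a) and (b) are equivalent. More generally, suppose $F$ is a function on $D$ such that $F\circ\phi_z$ has a pointwise limit $F_m$ as $z \to m$, for each $m \in \M\setminus D$. Then
\begin{equation}\label{principle}
\lim_{z\to\partial D}F(z) = 0 \iff F_m = 0 \text{ for all } m \in \M\setminus D.
\end{equation}
The forward implication holds because $|\phi_z(w)| \to 1$ as $|z| \to 1$ for fixed~$w$. The reverse implication follows from the compactness of $\M$, because $F_m(0) = \lim_{z\to m}F(z)$.

Put $v_m = u\circ\phi_m$, which is in $\U$. Derivatives of a Berezin transform can be taken under the first integral in \eqref{berezin}. Thus \eqref{invariance} and Lemma~\ref{converge} show that
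\[
\tl{u}\circ\phi_z = \wt{u\circ\phi_z} \to \wt{v_m}
\qquad\text{and}\qquad
(L\tl{u})\circ\phi_z = L\bigl(\wt{u\circ\phi_z}\bigr) \to L\wt{v_m}
\]
pointwise as $z \to m$. In particular, $\tl{u}\circ\phi_m = \wt{v_m}$. In view of \eqref{principle}, condition (a) says that $\wt{v_m} = v_m$, condition (c) says that $v_m$ is harmonic, and each of (d) and (g) says that $\wt{v_m}$ is harmonic, in every case for all $m \in \M\setminus D$. These four conditions are equivalent by Lemma~\ref{fixed}. Conditions (f) and (g) are equivalent by Lemma~\ref{series}.

If (a) holds, then $\tl{u}-u$ is a uniform limit of bounded functions with compact support in~$D$. Such functions have compact Toeplitz operators, by Montel's theorem, so (e) holds. Conversely, suppose (e) holds. Because $k_z \to 0$ weakly as $z \to \partial D$, the Berezin transform of $T_{\tl{u}}-T_u$ tends to $0$ at~$\partial D$. This is condition (a) for the function $\tl{u} \in \U$. Hence $\tl{u}$ satisfies (c), which means that $u$ satisfies~(d).

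Finally, let $u$ be a finite sum of finite products of bounded harmonic functions~$u_j$. Each $u_j$ is in $\U$, because a real bounded harmonic function has the form $\log|f|$ with $f$ invertible in $H^\infty$. As $z \to m$, the harmonic functions $u_j\circ\phi_z$ converge uniformly on compact sets, and hence so do their derivatives. The product rule now shows that $(Lu)\circ\phi_z = L(u\circ\phi_z) \to Lv_m$ pointwise. By \eqref{principle}, conditions (h) and (c) are equivalent.
\end{proof}

\section{Existence of the Hoffman Maps}

The only part of Hoffman's theory used above is the existence of the limit that defines~$\phi_m$. Hoffman \cite{Hof} obtained it together with his description of the Gleason parts, by means of interpolating sequences and a factorization theorem for Blaschke products; see \cite{Gar}, Chapter~X, and see \cite{Tan} for a recent approach to that description. In this section we show that existence alone requires much less. The idea of confining the set where a Blaschke product is small to disks around its zeros is Hoffman's. The proof is independent of Sections 2 and~3.

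\begin{proposition}\label{hoffman}
If $m \in \M$ and $w \in D$, then $\lim_{z\to m}\phi_z(w)$ exists in~$\M$.
\end{proposition}

\begin{proof}
Fix $f \in H^\infty$ and write $f_z = f\circ\phi_z$. A pointwise limit of characters of $H^\infty$ is a character, so it suffices to show that $f_z$ converges pointwise as $z \to m$. We may assume that $f(m) = 0$ and $\|f\|_\infty \le 1$. Give the closed unit ball of $H^\infty$ the metric
\[
d(F,G) = \max_{|w|\le 1/2}|F(w)-G(w)|.
\]
By Montel's theorem and the identity theorem, the ball is then compact, and convergence in it is uniform convergence on compact subsets of~$D$.

If $a,z \in D$ and $\zeta = \phi_a(z)$, then comparing values and derivatives at $0$ shows that
\[
\phi_z = \phi_a\circ\psi, \quad\text{where}\quad
\psi(w) = \phi_\zeta\Bigl(-\frac{1-\bar{a}\zeta}{1-a\bar{\zeta}}\,w\Bigr).
\]
As $\zeta \to 0$, we have $\psi(w) \to w$ uniformly in $a$ and~$w$. Because $f_z = f_a\circ\psi$ and the functions $f_a$ are equicontinuous on compact sets,
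\begin{equation}\label{uniform}
d(f_z,f_a) \to 0 \quad\text{as } |\phi_a(z)| \to 0, \text{ uniformly in } a.
\end{equation}

If $0$ is the only cluster point of $f_z$ as $z \to m$, then $f_z \to 0$ by compactness. Otherwise there is a net $z_j \to m$ such that $f_{z_j} \to F$, where $F(0) = 0$ but $F$ is not identically~$0$. We will show that $f_z \to F$ as $z \to m$.

Let $\epsilon > 0$. Choose $r \in (0,\frac12)$ such that $F$ has no zeros on the circle $|w| = r$ and such that $d(f_z,f_a) < \epsilon$ whenever $|\phi_a(z)| < r$. Choose $\delta \in (0,\epsilon)$ such that $|F| \ge 2\delta$ on that circle. Let
\[
Z = \{a \in D : f(a) = 0 \text{ and } d(f_a,F) < \delta\},
\]
and let $b$ be the Blaschke product with simple zeros at the points of~$Z$. Then $|f| \le |b|$. By Hurwitz's theorem, for large $j$ there are zeros $a_j$ of $f$ with $|\phi_{a_j}(z_j)| = |\phi_{z_j}(a_j)| \to 0$. By \eqref{uniform}, eventually $a_j \in Z$, and then $|b(z_j)| \le |\phi_{a_j}(z_j)|$. Thus $b(m) = 0$, so $|b(z)| < \delta$ for all $z \in D$ near~$m$.

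Fix such a point $z$. Some finite subproduct $B$ of $b$ satisfies $|B(z)| < \delta$. Let $\Omega$ be the component of $\{|B| < \delta\}$ that contains~$z$. Because $|B| = 1 > \delta$ on $\partial D$, we have $|B| = \delta$ on $\partial\Omega$. By the minimum modulus principle, $\Omega$ contains a zero $a \in Z$ of~$B$. On the circle $\{|\phi_a| = r\}$ we have $|B| \ge |f| > \delta$, because $d(f_a,F) < \delta$. The connected set $\Omega$ contains $a$ and misses this circle, so $|\phi_a(z)| < r$. Therefore
\[
d(f_z,F) \le d(f_z,f_a)+d(f_a,F) < 2\epsilon. \qedhere
\]
\end{proof}

\end{document}
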